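\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\rV}{r_{\rm V}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Probing Screening and the Graviton Mass with\\ Resonant Conversion of Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational waves constrain the graviton mass through dispersion. Perkins and Yunes added Vainshtein screening to this test. They found that the mass is degenerate with the screening radius, and that the radii of ghost-free massive gravity are too small to matter. We derive the propagation law from the field equations of that theory and find a much larger effect whenever its cubic mass term is present. Outside the screening radius $\rV$ of a mass, the helicity-0 speed crosses the speed of light, and one tensor polarization converts resonantly. This polarization is multiplied by $e^{i\omega\Delta t-\omega\tau}$. We obtain $\Delta t$ and $\tau$ in closed form; both scale as $\rV^9/b^8$ at impact parameter $b$. For couplings of order unity and smooth stellar exteriors, a Fisher estimate shows that LISA inspirals seen through the Galactic disk can probe stellar screening radii of $0.01$--$0.1$ pc and graviton masses from $2\times10^{-27}$ down to $6\times10^{-29}$ eV. The latter is about 200 times smaller than the best reach that Perkins and Yunes project for the same detector.
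\end{abstract}

\maketitle

\section{Introduction}

A graviton mass $m$ makes gravitational waves (GWs) disperse, adding a phase proportional to $m^2/\omega$ at angular frequency $\omega$~\cite{Will}. The GWTC-4.0 analysis of this phase gives $m\le1.92\times10^{-23}$ eV~\cite{LVK}. Massive gravity also needs the Vainshtein mechanism~\cite{Vainshtein}, which restores General Relativity (GR) within a radius $\rV$ of each mass.

Perkins and Yunes~\cite{PY} modeled screening by turning off the mass within $\rV$ of the source and of the detector. In their model, screening can only weaken the test, $m$ and $\rV$ appear in a single combination, and the radii probed are $10^2$--$10^4$ Mpc. Their best projection, for LISA, is $m<1.37\times10^{-26}$ eV. They found screening negligible in ghost-free (dRGT) massive gravity~\cite{dRGT}, and left a derivation from field equations to future work.

Two later developments bear on that derivation. De Rham, Ko\.zuszek, Tolley and Wiseman~\cite{dRKTW} proved that the tensor modes of dRGT are luminal on every background if the cubic mass term is omitted. That term causes a tensor--scalar mixing which no local field redefinition removes~\cite{dRG,Mixed}. Ezquiaga and Zumalac\'arregui~\cite{EZ} showed that kinetic mixing near screened lenses in scalar--tensor theories produces birefringence and echoes, and the birefringence has been searched for~\cite{Goyal}. Their method follows each propagation eigenstate separately. It does not apply where the scalar and tensor speeds coincide.

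We show that in dRGT such a coincidence occurs on every ray that passes an isolated mass in its weak-field region, and we calculate the propagation through it. The mechanism resembles resonant photon--axion conversion~\cite{RS}. Our main result is the transfer matrix~\eqref{eq:transfer} for a general weak background, and its closed form~\eqref{eq:dt}--\eqref{eq:tau} for a point mass. The effect grows with $\omega$, and it grows as $m^{-6}$ when the mass is lowered. Screening therefore gives access to masses that dispersion cannot reach.

Table~\ref{tab} summarizes the resulting projections. They are windows of exclusion, and they do not join the range excluded by dispersion. Like the projections of~\cite{PY}, they test the propagating sector; static Yukawa bounds, such as $1.27\times10^{-30}$ eV from galaxy clusters~\cite{GD}, are numerically stronger. They also assume that the smooth field outside a star persists, a point we examine in Sec.~\ref{sec:model}.

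\begin{table}[t]
\caption{Masses and solar-mass screening radii that LISA would exclude with signals consistent with GR. The first row is the best $1\sigma$ projection of~\cite{PY}. The others use $n_{\rm ev}$ copies of the inspiral of Sec.~\ref{sec:mw}, $|\alpha|=|\beta_3|=1$, and a $5\sigma$ threshold.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Test & $m$ ($10^{-28}$ eV) & $\rV$ (pc)\\ \hline
Dispersion~\cite{PY} & $>137$ & not measured\\
Conversion, $n_{\rm ev}=3$ & $0.72$--$1.5$ & $0.056$--$0.091$\\
Conversion, $n_{\rm ev}=30$ & $0.63$--$5.9$ & $0.022$--$0.10$\\
Conversion, $n_{\rm ev}=300$ & $0.62$--$20$ & $0.010$--$0.10$
\end{tabular}
\end{ruledtabular}
\end{table}

Section~\ref{sec:prop} derives the propagation law. Section~\ref{sec:fisher} gives the Fisher estimate and the range of validity of the waveform. Section~\ref{sec:proj} obtains the constraints, and Sec.~\ref{sec:concl} concludes. We use signature $(-+++)$ and $G=c=1$, and measure $m$ in inverse length. Indices $a,b,\dots$ refer to an orthonormal frame. For matrices, $[A]$ is the trace and $A\cdot B=[AB]$.

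\section{Gravitational Wave Propagation near a Screened Mass}
\label{sec:prop}

We first write the field equations and the field outside a screening radius. We then find the speeds and couplings of the five graviton polarizations, and integrate them along a ray.

\subsection{Vainshtein Screening in dRGT}

The action is
\begin{equation}
S=\frac1{16\pi}\int\!\sqrt{-g}\,\Big[R-2m^2\sum_{n=0}^3\beta_ne_n(E)\Big]+S_{\rm m}[g].
\end{equation}
Here $E=\sqrt{g^{-1}\hat g}$, the $e_n$ are the elementary symmetric polynomials, and $\hat g$ is a flat metric built from four St\"uckelberg fields. Flat space is a solution with graviton mass $m$ when $\beta_0+3\beta_1+3\beta_2+\beta_3=0$ and $\beta_1+2\beta_2+\beta_3=1$. Two couplings remain: the cubic one, $\beta_3$, and $\alpha=-\beta_2-\beta_3$. We take $\alpha\ne0$ and count both as of order unity.

Let $\Pi=E-1$, and define the multilinear bracket
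\begin{equation}
\{A_1,\dots,A_n\}^a_b=\delta^{ac_1\dots c_n}_{bd_1\dots d_n}(A_1)^{d_1}_{c_1}\cdots(A_n)^{d_n}_{c_n}.
\end{equation}
It satisfies $\{A\}=[A]-A$ and $\{1,A\}=2\{A\}$, and $A_0\cdot\{A_1,\dots,A_n\}$ is symmetric in all its arguments. The metric equation is
\begin{align}
\mathcal E&\equiv G+m^2U-8\pi T=0,\\
U&=\{\Pi\}-\tfrac12\alpha\{\Pi,\Pi\}+\tfrac16\beta_3\{\Pi,\Pi,\Pi\}.
\end{align}

We use the constraints in the form found by Deser \emph{et al.}~\cite{DSWZ}. Let $K_{cab}$ be the spin connection of $g$ minus that of $\hat g$, in frames related by the symmetric matrix $E$. Since both connections are torsion free and $\hat g$ is flat,
\begin{align}
\nabla_{[c}E^a{}_{d]}&=K_{[c}{}^a{}_{|b|}E^b{}_{d]},\label{eq:K1}\\
\nabla_{[c}K_{d]}{}^{ab}&=\tfrac12R^{ab}{}_{cd}+K_{[c}{}^{ae}K_{d]e}{}^b.\label{eq:K2}
\end{align}
A displacement $\xi$ of the St\"uckelberg fields changes $E_{ab}$ by $\nabla_b\xi_a-K_{bac}\xi^c$, followed by a Lorentz rotation that restores symmetry. The potential is stationary under that rotation. Integrating by parts and using Eq.~\eqref{eq:K1} gives
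\begin{align}
16\pi\,\delta S&=\int\!\sqrt{-g}\,\big(-\mathcal E\cdot\delta g+2m^2\mathcal V^c\xi_c\big),\label{eq:dS}\\
\mathcal V^c&=-\tfrac12\mathcal M^{cd}_{ab}K_d{}^{ab},\qquad
\mathcal M^{cd}_{ab}=\frac{\partial U^c_a}{\partial E^b_d}.
\end{align}

The vector constraint is $\mathcal V=0$. Equations~\eqref{eq:K1} and~\eqref{eq:K2} remove all derivatives of $E$ and $K$ from its divergence. With $P=\tfrac12-\alpha\Pi$ and $\delta^{cde}_{abf}R^{ab}{}_{cd}=-4G^e_f$, the scalar constraint becomes
\begin{align}
\mathcal C&\equiv\nabla_c\mathcal V^c-P\cdot\mathcal E=-P\cdot(m^2U-8\pi T)\nonumber\\
&\quad-\tfrac18\beta_3\,\delta^{cdeg}_{abfh}R^{ab}{}_{cd}\Pi^f_e\Pi^h_g+\mathcal Q=0,\label{eq:C}
\end{align}
where $\mathcal Q$ is quadratic in $K$ and polynomial in $E$.

For a static source and $r\ll1/m$, the background is $\Pi_{ab}=\partial_a\partial_b\bar\chi$ to leading order. Linearizing Eq.~\eqref{eq:C} gives $3m^2\nabla^2\bar\chi=8\pi[T]$. Outside a mass $M$, therefore, $\bar\chi=\rV^3/3r$, and $\Pi$ is the spatial tensor
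\begin{equation}
\Pi=\frac{\rV^3}{r^3}\Big(\hat{\bm r}\hat{\bm r}-\frac13\Big),\qquad \rV^3=\frac{2M}{m^2}.\label{eq:bg}
\end{equation}
This holds for $r^3\gg\rV^3$ on the asymptotically flat branch. The interior solutions were classified in~\cite{Sbisa}, and have known stability problems~\cite{Mixed,KNT}. We will use only Eq.~\eqref{eq:bg}.

\subsection{Propagation Speeds and Mixing}

Consider a stationary background that varies on a scale $L$, with curvature of order $m^2\Pi$. We assume
\begin{equation}
\frac1{\omega L},\ \frac Km,\ \frac{8\pi T}{m^2}\ \ll\ \|\Pi\|\ll1,\qquad mL\ll1.\label{eq:regime}
\end{equation}
Parametrize the perturbations by
\begin{equation}
\delta g=H-2m^2\chi P,\qquad\xi=\zeta+\nabla\chi .
\end{equation}
By Eq.~\eqref{eq:dS}, the quadratic Lagrangian is proportional to
\begin{equation}
\mathcal W=-H\cdot\delta\mathcal E+2m^2\zeta_c\,\delta\mathcal V^c-2m^2\chi\,\delta\mathcal C.\label{eq:W}
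\end{equation}
We keep the terms with two derivatives on the perturbation, replace $\nabla_a\nabla_b$ by $k_ak_b$, and write $\kk=k\otimes k$.

\emph{Metric equation.} At this order $\delta G=\frac12\{\kk,\delta g\}$ and $\delta\Pi=\kk\chi$. The part $-2m^2\chi P$ of $\delta g$ contributes $-m^2\chi(\{\kk\}-\alpha\{\kk,\Pi\})$, which cancels the first two terms of $m^2\delta U$. Hence, on any background,
\begin{equation}
\delta\mathcal E=\tfrac12\{\kk,H\}+m^2\beta_3\chi\,\mathcal S,\qquad\mathcal S=\tfrac12\{\kk,\Pi,\Pi\}.\label{eq:dE}
\end{equation}

\emph{Scalar equation.} Varying $P\cdot U$ gives $\frac32k^2\chi$ and three equal terms $-\alpha\chi\,\Pi\cdot\{\kk\}$. Under the antisymmetrizer in Eq.~\eqref{eq:C}, $\delta R^{ab}{}_{cd}$ becomes $-2k^ak_c\,\delta g^b_d$. With $\Pi_{kk}=\Pi_{ab}k^ak^b$, we find
\begin{align}
\delta\mathcal C={}&-\tfrac32m^2\big[(1-2\alpha[\Pi])k^2+2\alpha\Pi_{kk}\big]\chi\nonumber\\
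&+\tfrac12\beta_3\,\mathcal S\cdot H+O(K)\,\zeta.\label{eq:dC}
\end{align}
The coefficients in the square bracket have corrections of order $\Pi^2$, $K^2/m^2$ and $T/m^2$.

\emph{Vector equation.} Let $F_{ab}=k_a\zeta_b-k_b\zeta_a$. The rotation $\Omega$ that keeps $E$ symmetric solves $\Omega E+E\Omega=F$, so $\Omega=\frac12F-\frac14(\Pi F+F\Pi)+O(\Pi^2)$. It induces $\delta K_{cab}=k_c\Omega_{ab}$, and to the same order
\begin{align}
\delta\mathcal V^c={}&-\tfrac12k_d\big[(1-\alpha[\Pi])F\nonumber\\
&+(\alpha-\tfrac12)(\Pi F+F\Pi)\big]^{cd}+O(K)\,\chi.\label{eq:dV}
\end{align}

Now take $k\simeq\omega\ell$ with $\ell=(1,0,0,1)$, and let $i,j$ label the two transverse directions. Define
\begin{equation}
p=\Pi_{\ell\ell},\quad w_i=\Pi_{i\ell},\quad s_{ij}=(p\,\Pi_{ij}-w_iw_j)^{\rm TF},
\end{equation}
where TF is the trace-free part. For a transverse-traceless (TT) tensor $\varepsilon$ and symmetric $A$, $B$, expanding the antisymmetrizer in traces gives
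\begin{align}
\varepsilon\cdot\{\ell\otimes\ell,A,B\}={}&A_{\ell\ell}\,\varepsilon\cdot B+B_{\ell\ell}\,\varepsilon\cdot A\nonumber\\
&-2\varepsilon^{ij}A_{i\ell}B_{j\ell}.\label{eq:id}
\end{align}
All other terms contain $\ell^2$, $[\varepsilon]$ or $\varepsilon\ell$. It follows that $\mathcal S^{\rm TT}=\omega^2s$.

In the gauge $H_{0a}=\zeta_0=0$, the non-TT part of $H$ and the longitudinal part of $\zeta$ can be solved for algebraically near $k^2=0$. Eliminating them produces only corrections of the orders already dropped. The five remaining amplitudes are
\begin{equation}
\Psi=\big(H^{\rm TT}/\sqrt2,\ \sqrt3\,m^2\chi,\ m\zeta_i\big).
\end{equation}
Substituting Eqs.~\eqref{eq:dE}--\eqref{eq:dV} into Eq.~\eqref{eq:W} gives $\mathcal W=\Psi^{\mathsf T}(k^2+\omega^2\mathcal H)\Psi$, up to an $O(\Pi)$ change in the normalization of $\Psi$. In block form,
\begin{equation}
\mathcal H=\begin{pmatrix}0&\gamma&0\\ \gamma^{\mathsf T}&2\alpha p&v^{\mathsf T}\\0&v&(\alpha-\frac12)p\end{pmatrix},\quad
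\gamma=-\sqrt{\tfrac23}\,\beta_3s,\label{eq:H}
\end{equation}
with $v=O(K/m)$. All five modes have positive kinetic energy and real speeds, so the exterior is free of ghosts and gradient instabilities.

The uncoupled scalar and vector have squared speeds $1+2\alpha p$ and $1+(\alpha-\frac12)p$. As a check, Ref.~\cite{dRKTW} tabulates these speeds for $\beta_3=0$ on an isotropic background. In our notation its background parameter is $1/(1+p)$ and its coupling is $-2\alpha$. Both tabulated speeds agree with ours to first order in $p$.

Factoring out $e^{-i\omega(t-z)}$ turns $k^2$ into $-2i\omega\partial_z$. Along the ray, then,
\begin{equation}
i\,\partial_z\Psi=\tfrac12\omega\,\mathcal H(z)\,\Psi.\label{eq:ray}
\end{equation}
Terms with fewer derivatives supply the usual amplitude transport and the dispersion phase of~\cite{Will}. Their off-diagonal parts vanish in flat space by helicity conservation. Across a lens they accumulate to at most $O(\Pi,KL,K/m)$, which is small by Eq.~\eqref{eq:regime}.

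\subsection{Phase and Amplitude Modifications}

Away from the zeros of $p$, the scalar is far from resonance and follows the tensor: $\Psi_{\rm S}=-\gamma\cdot\Psi_{\rm T}/2\alpha p$. Equation~\eqref{eq:ray} reduces to
\begin{equation}
\partial_z\Psi_{\rm T}=\frac{i\omega\beta_3^2}{6\alpha p}\,s\,(s\cdot\Psi_{\rm T}).\label{eq:adiab}
\end{equation}
This is birefringence of the kind described in~\cite{EZ}. However, $p=\partial_z^2\bar\chi$, and $\partial_z\bar\chi$ vanishes at both ends of a ray that passes an isolated static lens. So $p$ must change sign, and Eq.~\eqref{eq:adiab} fails there.

Near a simple zero, placed at $z=0$, Eq.~\eqref{eq:ray} takes the form $i\partial_z\Psi=(\Delta+\nu z)\Psi$. The matrix $\Delta$ is constant and Hermitian, with tensor--scalar entry $\omega\gamma/2$. The slopes $\nu$ are
\begin{equation}
\nu_{\rm T}=0,\quad\nu_{\rm S}=\omega\alpha p',\quad\nu_{\rm V}=\tfrac12\omega(\alpha-\tfrac12)p'.
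\end{equation}
The transition region is narrow. Its width in units of $L$ is of the order of the largest of $\|\Pi\|$, $K/m\|\Pi\|$ and $(\omega L\|\Pi\|)^{-1/2}$. The tensor polarization orthogonal to $s$ does not take part.

We use the multilevel form of the Landau--Zener formula~\cite{LZ}, conjectured by Brundobler and Elser~\cite{BE} and derived by Shytov~\cite{Shytov}. If state 1 has strictly the largest or strictly the smallest slope, its amplitude to survive the crossing is
\begin{equation}
\exp\Big(-\pi\sum_{j\ne1}\frac{|\Delta_{1j}|^2}{|\nu_1-\nu_j|}\Big).\label{eq:BE}
\end{equation}
The accompanying phase is that of the second-order eigenvalue, with its $1/z$ term integrated as a principal value.

The tensor slope is extremal when $\alpha(2\alpha-1)>0$. In that case neither $v$ nor the small diagonal corrections affect the answer. For $0<\alpha\le\frac12$ we require in addition
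\begin{equation}
\omega LK^2/m^2\ll\|\Pi\|.\label{eq:vec}
\end{equation}
Scalar--vector transitions are then improbable, and the two-level case of Eq.~\eqref{eq:BE} applies. At the crossing $|s|^2=|w|^4/2$. In both cases the polarization along $s$ is therefore multiplied by $e^{-\omega\tau_j}$ at the $j$th zero, where
\begin{equation}
\tau_j=\frac{\pi|\gamma|^2}{4|\alpha p'|}=\frac{\pi\beta_3^2\,|w|^4}{12\,|\alpha p'|}.\label{eq:tauj}
\end{equation}

This equals the half-residue of the pole in Eq.~\eqref{eq:adiab}. The two regions thus combine into one path-ordered transfer matrix on the two tensor polarizations:
\begin{equation}
\boxed{\ \mathbb T=\mathcal P\exp\Big[\frac{i\omega\beta_3^2}{6}\int\frac{s\otimes s}{\alpha p-i0}\,dz\Big].\ }\label{eq:transfer}
\end{equation}
In particular $|\det\mathbb T|=\exp(-\omega\sum_j\tau_j)$, so losses at different lenses never cancel. Equation~\eqref{eq:transfer} describes the direct signal, the part that is not converted at any crossing.

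On a radial ray of a spherical background, $s=0$ by symmetry. This is the geometry of~\cite{PY}, with the source and detector at the centers of the screened regions. The effect comes from masses that the wave passes on its way.

For the point mass~\eqref{eq:bg}, let $\vartheta$ be the angle between the ray and $\hat{\bm r}$. Let $\bm e$ be the transverse direction toward the mass, and set $A=\rV^3/r^3$. Then
\begin{equation}
p=A\big(\cos^2\vartheta-\tfrac13\big),\qquad s=-\tfrac13A^2\sin^2\vartheta\,(\bm e\bm e)^{\rm TF}.
\end{equation}
There are two crossings, both at $r=\sqrt{3/2}\,b$. The direction of $s$ is constant. Relative to the axis $\bm e$, the $\times$ polarization is unchanged and the $+$ polarization is multiplied by $e^{i\omega\cZ}$, with $\cZ=\Delta t+i\tau$. Using $r=b/\sin\vartheta$ and $u=\cos\vartheta$,
\begin{equation}
\cZ=\frac{\beta_3^2\,\rV^9}{108\,b^8}\int_{-1}^1\frac{(1-u^2)^5\,du}{\alpha(u^2-\frac13)-i0}.
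\end{equation}
To evaluate the integral, write
\begin{equation*}
\frac{(1-u^2)^5}{u^2-\frac13}=\frac{(2/3)^5}{u^2-\frac13}-\sum_{n=0}^4\big(\tfrac23\big)^{4-n}(1-u^2)^n .
\end{equation*}
The sum integrates to $1088/405$. The principal value of $\int du/(u^2-\frac13)$ is $-\sqrt3\ln(2+\sqrt3)$, and $\int\delta(u^2-\frac13)\,du=\sqrt3$. We obtain
\begin{align}
\Delta t&=-\Big[\frac{272}{10935}+\frac{8\sqrt3}{6561}\ln(2+\sqrt3)\Big]\frac{\beta_3^2}{\alpha}\frac{\rV^9}{b^8},\label{eq:dt}\\
\tau&=\frac{8\sqrt3\,\pi}{6561}\,\frac{\beta_3^2}{|\alpha|}\frac{\rV^9}{b^8}.\label{eq:tau}
\end{align}
The ratio $|\Delta t|/\tau=4.17$ has no free parameter. With $\kappa=\beta_3^2/|\alpha|$, the modulus is
\begin{equation}
|\cZ|=0.0284\,\kappa\,\rV^9/b^8.\label{eq:modZ}
\end{equation}

The phase $\omega|\cZ|$ exceeds the screening correction $m^2\rV/2\omega$ of~\cite{PY} by the factor $0.057\kappa(\omega/m)^2(\rV/b)^8$. At $3$ mHz and $m=10^{-28}$ eV, $(\omega/m)^2$ is about $10^{22}$.

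Part of the wave converts at the first crossing and returns at the second. It forms an echo, displaced in time by $-\alpha\int p\,dz=4\alpha\rV^3/(9\sqrt3\,b^2)$.

\section{Fisher Analysis and Range of Validity}
\label{sec:fisher}

We now estimate how well $\cZ$ can be measured, and determine for which signals the linear waveform can be trusted.

\subsection{Fisher Matrix}

As in~\cite{PY}, we assume a signal consistent with GR. We take the dominant harmonic $\tilde h_0(f)$ of a face-on binary, with circular polarization $\bm e_R$. We idealize the detector as equally sensitive to both polarizations. A lens at position angle $\varphi$ changes the signal to
\begin{equation}
\tilde{\bm h}=\tilde h_0\Big[\bm e_R+\tfrac12\big(e^{2\pi if\cZ}-1\big)\big(\bm e_R+e^{4i\varphi}\bm e_L\big)\Big].\label{eq:wf}
\end{equation}

To first order, the $\bm e_L$ component is $\tilde h_0\,(c_0+\pi fc_1)$ with $c_1=i\cZ e^{4i\varphi}$. We have added a free complex constant $c_0$ to allow for unknown inclination and polarization angle. At the injected values, all other parameters, including the dispersion phase, change only the $\bm e_R$ component. We discard the information on $\cZ$ in that component.

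The real and imaginary parts of $(c_0,c_1)$ then have the same Fisher matrix,
\begin{equation}
\Gamma=\rho^2\begin{pmatrix}1&\pi\langle f\rangle\\ \pi\langle f\rangle&\pi^2\langle f^2\rangle\end{pmatrix}.
\end{equation}
Here $\rho$ is the signal-to-noise ratio, and averages are weighted by $|\tilde h_0|^2$ over the noise spectrum. Inverting $\Gamma$, the error on each part of $c_1$ is
\begin{equation}
\sigma_{\cZ}=\frac1{\pi\rho\,\sigma_f},\qquad\sigma_f^2=\langle f^2\rangle-\langle f\rangle^2 .
\end{equation}
Since many events are searched, we call an encounter detectable only if $|\cZ|>\cZ_{\rm th}=5\sigma_{\cZ}$.

\subsection{Validity of the Waveform Model}
\label{sec:model}

Linear theory needs more than a small strain $h$, because the curvature of the wave enters Eq.~\eqref{eq:C} divided by $m^2$. Consider a scalar fluctuation with transverse wave vector $q$ on top of the wave. By Eq.~\eqref{eq:id}, its gradient term $-\frac32m^2q^2$ is shifted by $\frac12\beta_3\,p\,\partial_t^2H_{ij}q^iq^j$. The fractional change has amplitude
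\begin{equation}
\epsilon=\frac{|\beta_3p|\,\omega^2h}{3m^2}\le\frac{|\beta_3|\,\omega^2h}{9m^2}\frac{\rV^3}{b^3},\label{eq:eps}
\end{equation}
where the bound is for a point mass. The self-interaction of the converted wave is of the same order. Indeed, flux conservation gives $m^2|\chi|\lesssim h$, and the null tensor $\kk\chi$ first enters through $p\,\omega^2\chi$.

We use Eq.~\eqref{eq:wf} only when $\|\Pi\|\le0.1$ and $\epsilon\le0.1$ throughout the encounter. Since $\|\Pi\|\le2\rV^3/3b^3$, this means $b\ge b_-$, with
\begin{equation}
b_-=\rV\max\Big[1.88,\ \Big(\frac{|\beta_3|\,\omega^2h}{0.9\,m^2}\Big)^{1/3}\Big].\label{eq:bm}
\end{equation}

For $\epsilon>1$ the gradient term changes sign during part of each cycle. Creminelli \emph{et al.}~\cite{CTVY} found an analogous instability in dark energy models. For a ground-based signal with $h=10^{-21}$ at $150$ Hz, it sets in at $\|\Pi\|=0.1$ if $m\lesssim3\times10^{-24}$ eV. We therefore make no projection for ground-based detectors.

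Such signals also cross the Galaxy, and $\epsilon$ is large near any source. The outcome of the instability lies outside the effective theory. It can be read as a separate, theoretical argument against the cubic term. Our observational test assumes that the smooth exterior~\eqref{eq:bg} survives it, as any use of Eq.~\eqref{eq:bg} at these masses must.

\section{Projected Constraints on the Screening Radius and the Graviton Mass}
\label{sec:proj}

We begin with a general population of lenses and then specialize to the Galactic disk.

\subsection{General Lens Population}

By Eq.~\eqref{eq:modZ}, an encounter is detectable when $b<b_+$, where
\begin{equation}
b_+=\rV\big(0.0284\,\kappa\,\rV/\cZ_{\rm th}\big)^{1/8}.\label{eq:bp}
\end{equation}
Let the lenses be Poisson distributed with column density $N$. Among $n_{\rm ev}$ events, the expected number of encounters that are both detectable and within our approximations is
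\begin{equation}
\bar n=n_{\rm ev}\,\pi N\,(b_+^2-b_-^2).\label{eq:nbar}
\end{equation}
If $\bar n\ge3$, at least one occurs with probability $95\%$, and we count the parameters as excluded by a null result. We ignore closer encounters, assuming only that they and the rest of the path do not happen to undo the distortion from an independently placed star.

The interval $(b_-,b_+)$ closes at small $m$ through the second entry of Eq.~\eqref{eq:bm}. Equating the two radii gives the smallest accessible mass,
\begin{equation}
m_{\min}^{14}=\frac1{2M}\Big(\frac{|\beta_3|\,\omega^2h}{0.9}\Big)^{8}\Big(\frac{\cZ_{\rm th}}{0.0284\,\kappa}\Big)^{3}.\label{eq:mmin}
\end{equation}
It depends weakly on the Fisher estimate: a tenfold error in $\cZ_{\rm th}$ changes it by a factor of $1.6$.

A detection would measure the screening radius itself. The number of encounters per sight line above a given $|\cZ|$ is $\pi N(0.0284\kappa\rV^9/|\cZ|)^{1/4}$. For known $N$ this fixes $\kappa^{1/9}\rV$, independently of the dispersion phase. The degeneracy between $m$ and $\rV$ found in~\cite{PY} is thus absent from this observable.

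\subsection{LISA and the Galactic Disk}
\label{sec:mw}

Equation~\eqref{eq:eps} favors signals that are long, weak and of low frequency. Extreme mass-ratio inspirals are of this kind, although their rate is uncertain by orders of magnitude~\cite{Babak}. We take a $(10^6+10)M_\odot$ binary at $1$ Gpc. By the quadrupole formula it sweeps from $2$ to $4$ mHz in $2.7$ years, with $h\le3\times10^{-22}$. Hence $\omega^2h\le2.1\times10^{-42}\,{\rm m}^{-2}$. We adopt the representative values $\rho=50$ and $\sigma_f=0.5$ mHz, which give $\cZ_{\rm th}=64$ s.

The local stellar surface density is about $33\,M_\odot\,{\rm pc}^{-2}$~\cite{McKee}, half of it on each side of the Sun. For a plane-parallel disk, the sky-averaged column is $40\,M_\odot\,{\rm pc}^{-2}$ even if latitudes below $5^\circ$ are left out. We use $N=30\,{\rm pc}^{-2}$ and $M=M_\odot$. The choice of $M$ matters little, since $m_{\min}\propto M^{-1/14}$.

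Write $m=\mu\times10^{-28}$ eV and set $|\alpha|=|\beta_3|=1$. Then $\rV=0.073\,\mu^{-2/3}$ pc and $b_+=0.20\,\mu^{-3/4}$ pc. Equation~\eqref{eq:nbar} becomes
\begin{equation}
\bar n=\frac{0.504\,n_{\rm ev}}{\mu^{4/3}}\Big[\frac{7.61}{\mu^{1/6}}-\max\Big(3.54,\frac{4.37}{\mu^{4/3}}\Big)\Big].
\end{equation}
The condition $\bar n\ge3$ gives the windows in Table~\ref{tab}. Equation~\eqref{eq:mmin} gives $m_{\min}=6.2\times10^{-29}$ eV, a factor of $220$ below the best projection of~\cite{PY}. Three events nearly reach it, and further events mainly extend the window upward.

It remains to check the assumptions of Sec.~\ref{sec:prop}. The encounters counted have $0.018<b/{\rm pc}<0.29$, with $mb<10^{-5}$ and $\omega b\|\Pi\|>10^3$. An ambient density of $0.1\,M_\odot\,{\rm pc}^{-3}$ changes the tidal field at the crossings by at most a few percent. The connection $K$ is dominated by the Galactic acceleration, about $2\times10^{-27}\,{\rm m}^{-1}$. Thus $K/m<10^{-5}$, and the left side of Eq.~\eqref{eq:vec} is less than one percent of the right. The propagation law therefore also applies for $0<\alpha\le\frac12$. Finally, the echo is displaced by more than $5\times10^4$ s. This is far longer than $1/\sigma_f$, so it does not correlate with the direct signal.

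\section{Conclusions and Future Work}
\label{sec:concl}

We derived the propagation of GWs through the outskirts of a Vainshtein region in dRGT with all three mass terms. The cubic term couples one tensor polarization to the scalar, and the coupling is resonant twice on each passage by a point mass. The result is a relative delay and an attenuation, both known in closed form and in a fixed ratio. In the dispersion model of~\cite{PY}, screening weakens the test and matters only for radii above $10^2$ Mpc. Under the assumptions stated above, conversion makes LISA sensitive to sub-parsec radii and to graviton masses two orders of magnitude smaller.

Several cases remain open. The effect vanishes for $\beta_3=0$, in agreement with~\cite{dRKTW}, so we do not constrain that model. For $\alpha=0$ the scalar speed is needed at second order in $\Pi$. In bigravity the tensor modes of the second metric join the crossing, and the multilevel problem must be solved again.

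The forecast could be refined with full inspiral waveforms, the LISA response, and a search for the echoes. The main theoretical gap is the regime $\epsilon>1$. Understanding it would decide whether the smooth exterior persists, and whether existing ground-based detections can be used for this test.

\end{document}
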